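\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\def\e{\varepsilon}
\def\la{\lambda}
\def\ex{\mathrm e}
\def\Z{\mathbb Z}
\def\D{\mathbb D}
\def\Pol{\mathcal P}
\def\Bad{\mathcal B}

\begin{document}

\title{Super-resolution and optimal rates in the finite inverse nodal problem for Sturm-Liouville operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how accurately finitely many nodes fix the potential of a Sturm-Liouville operator. The known reconstructions from the $N$-th eigenfunction resolve the potential at the wavelength $1/N$. We prove that the nodes of the first $N$ eigenfunctions, taken together, resolve it at the scale $N^{-2+\e}$, outside a small set that does not depend on the potential. Suppose that the potential is bounded in $C^s$ and that the nodes are measured with error $\delta$, where $N^{-A}\le\delta\le N^{-s-3}$ and $A$ is any fixed exponent. Then, for all $s>0$ and $1\le p\le\infty$, the optimal $L^p$ error modulo constants is
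\[
N^{o(1)}\bigl(N^{-2s}+N^{-s-1/p}+\delta^{s/(s+3)}\bigr),
\]
and it is attained by an inverse nodal optimization problem. We also prove uniqueness and Lipschitz stability in families of potentials with $N^{2-\e}$ parameters. The proof uses the near coincidence of nodes of eigenfunctions whose indices have a large common divisor.
\end{abstract}

\section{Introduction}

Let $q$ be a real integrable function on $[0,1]$, and consider the Dirichlet problem
\begin{equation}\label{sl}
-y''+q(x)y=\la y,\qquad y(0)=y(1)=0.
\end{equation}
Denote its eigenvalues by $\la_1(q)<\la_2(q)<\cdots$. The $m$-th eigenfunction vanishes at $m-1$ interior points
\[
0<T_{1,m}(q)<\cdots<T_{m-1,m}(q)<1,
\]
its nodes. They depend continuously on $q$ and do not change when a constant is added to $q$. For $s=k+\alpha$, with $k\ge0$ an integer and $0<\alpha\le1$, we write $C^s$ for the H\"older space $C^{k,\alpha}[0,1]$.

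The recovery of $q$ from nodes began with McLaughlin \cite{M}, who showed that a dense set of nodes determines $q$ up to a constant. Hald and McLaughlin \cite{HM} gave algorithms with error bounds. Reconstruction formulas, their convergence and their stability were studied by Yang \cite{Y}, Law, Shen and Yang \cite{LSY}, Law and Tsay \cite{LT}, and Chen et al.\ \cite{CCLT}. Chen, Cheng and Law \cite{CCL} obtained explicit error bounds for reconstruction from the zeros of one eigenfunction, allowing for measurement errors. These formulas approximate $q$ from one eigenfunction at a time, with about one number for each nodal interval. Their resolution at the $N$-th eigenfunction is therefore $1/N$.

An experiment, however, supplies the nodes of many eigenfunctions, up to a highest index $N$. He, Wu, Xia and Zhang \cite{HWXZ} proposed to treat finite data by selecting the compatible potential closest to a target $q_0$ in $L^p$. They analyzed the case of one node, and raised the problem of finitely many nodes and of uniqueness in that setting. Cheng, He, Wang and Xia \cite{CHWX} developed this approach for the nodes of a radial eigenfunction. The question behind these works is how much finitely many nodes say about the \emph{true} potential. A rate of convergence requires some smoothness, so we measure the distance to the target in $C^s$.

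\medskip
\noindent{\bf Problem $(INP_N)$:} {\em Given $q_0\in L^1$, $\delta\ge0$ and measured nodes $T^*_{i,m}$, find a potential $\hat q$ which minimizes $\|\hat q-q_0\|_{C^s}$ subject to
\[
|T_{i,m}(\hat q)-T^*_{i,m}|\le\delta,\qquad 1\le i<m\le N.
\]
How far is $\hat q$ from the potential that produced the data, and can any other method do better?}
\medskip

We answer both questions up to a factor $N^{o(1)}$, and find that the wavelength is not the limit of resolution. Our main result is Theorem \ref{main}. For every scale $N^{-2}\le h\le N^{-1}$ it gives a set of measure $O(N^\e/(hN^2))$, independent of the potentials, outside which
\begin{equation}\label{intro}
|\tilde q(x)-q(x)-c|\le CN^\e\bigl(\|\tilde q-q\|_{C^s}h^s+\delta h^{-3}\bigr)
\end{equation}
for a constant $c$, whenever the nodes of $q$ and $\tilde q$ differ by at most $\delta$. With exact data, the error at almost every point is thus $O(N^{-2s+\e})$. By comparison, no method can do better than $N^{-s}$ in the worst case if it uses the nodes of a bounded number of these eigenfunctions, or the first $N$ eigenvalues and norming constants. From \eqref{intro} we obtain uniqueness in families with $N^{2-\e}$ parameters (Theorem \ref{unique}) and convergence rates for $(INP_N)$ in every $L^p$ (Theorem \ref{rate}). Theorem \ref{sharp} shows that these rates are optimal.

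The idea is as follows. Since $T_{i,m}=i/m+O(m^{-2})$, the nodes follow the Farey fractions, whose typical spacing is $N^{-2}$. We introduce a function $B(x,t)$ which measures the displacement of a zero at $x$, at frequency $\pi t$, when $q$ is replaced by $\tilde q$. Its third derivative in $x$ is essentially $-2(\tilde q-q-c)$. Locally, the data say that $B(\cdot,m)$ agrees at the nodes of the $m$-th eigenfunction with an unknown affine function $D_m$. The main task is to compare the functions $D_m$. For this we use indices $m=p_1\cdots p_n$ with many small factors. Changing one factor preserves a subgrid of nodes, and $n$ such changes lead from any index to any other. The large gaps between Farey fractions, in which $B$ can be much larger than elsewhere, must be avoided at every step.

Several tools are borrowed. The function $B$ is an entry of a matrix of the kind used in the method of spectral mappings \cite{FY}. The second moment estimate in Lemma \ref{second} is of a type standard in metric number theory \cite{H}. Changing one coordinate at a time is the canonical path argument for Markov chains \cite{JS}. The use of the Borsuk-Ulam theorem for lower bounds comes from approximation theory \cite{DHM}. A related gain from combining coarse grids is known in signal processing \cite{VP}.

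The rest of the paper has three sections. In Section 2 we construct the exceptional set and the function $B$, and express the nodal data in terms of $B$. In Section 3 we prove the stability estimate, the uniqueness theorem and the optimal rates. Section 4 contains some open problems.

\section{The comparison of two potentials}

In this section and in subsections 3.1 and 3.2, the real potentials $q$ and $\tilde q=q+r$ satisfy
\begin{equation}\label{hyp}
\begin{gathered}
\|q\|_{L^1}\le M,\qquad \|r\|_\infty\le M,\qquad \Lambda:=\|r\|_{C^s}<\infty,\\
|T_{i,m}(\tilde q)-T_{i,m}(q)|\le\delta\quad\text{for } N/2\le m\le N,\ 1\le i<m.
\end{gathered}
\end{equation}
We may assume $r\ne0$. Fix an integer $n\ge40$ and put
\[
\begin{gathered}
\eta=n^{-2},\qquad d=\lceil(2s+6)/\eta\rceil,\qquad P=N^{1/n},\qquad \gamma=P^{-5},\\
H=N^{1-2\eta},\qquad K=[N-H,N],\qquad \D=\{t\in\mathbb C:|t-N|\le N^{1-\eta}\}.
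\end{gathered}
\]
We work at a scale $h$, and with an error level $\omega$, given by
\begin{equation}\label{h}
P^5N^{-2}\le h\le (NP)^{-1},\qquad \omega=\Lambda h^{s+3}+\delta .
\end{equation}
Then $\gamma h\ge N^{-2}$ and $\Lambda N^{-\eta d}\le\omega$. All constants depend only on $s,n,M$, and $N$ is large in terms of them. We write $\ex(x)=\exp(2\pi\mathrm ix)$.

\subsection{The distribution of the fractions $i/m$}

The constructions of this subsection do not involve the potentials. We use the following random integers.
\begin{itemize}
\item[(a)] Split $K\cap\Z$ into blocks of between $\gamma N$ and $3\gamma N$ consecutive integers, and take a uniform element of each block.
\item[(b)] For $0\le\nu\le d$ let $t_\nu=N-\nu H/(2d)$. Choose $p_1,\dots,p_n$ independently and uniformly among the integers in $[(1-N^{-3\eta})t_\nu^{1/n},\,t_\nu^{1/n}]$, and take
\[
m_\nu=p_1\cdots p_n,\qquad b_\nu=p_1\cdots p_{n-1}.
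\]
\end{itemize}
Note that $m_\nu\in K_\nu:=[t_\nu-nN^{1-3\eta},t_\nu]\subset K$ and $b_\nu\ge N/(2P)$. To each of these $O(P^5)$ random integers $m$ we attach the $1$-periodic density
\[
f(x)=\mathbb E\,\frac1{2\gamma hm}\sum_{i\in\Z}\mathbf 1\{|x-i/m|\le\gamma h\}.
\]
Let $F$ be the sum of $(f-1)^2$ over all these densities.

\begin{lemma}\label{second}
We have $\int_0^1F\,dx\le CP^{21}/(hN^2)$.
\end{lemma}

\begin{proof}
We use the bound $\tau(k)=O_\e(k^\e)$ for the number of divisors of $k$. In (b) there are at least $C^{-1}NP^{-4}$ equally likely tuples of factors, and each integer arises from $O(P)$ of them. So each of our random integers takes any given value with probability $O(P^5/N)$. The density $f$ has mean one, and for $k\ne0$ its $k$-th Fourier coefficient is
\[
\mathbb P(m\mid k)\,\frac{\sin 2\pi k\gamma h}{2\pi k\gamma h}.
\]
Parseval's identity and $\gamma h\ge N^{-2}$ give
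\[
\int_0^1(f-1)^2dx\le \frac{CP^{10}}{N^2}\sum_{k\ge1}\tau(k)^2\min\{1,(k\gamma h)^{-2}\}\le\frac{CP^{11}}{\gamma hN^2}.
\]
Summing over the densities proves the lemma.
\end{proof}

Divide $[0,1]$ into equal intervals $U$ with $40P/N\le|U|\le80P/N$. Call $U$ \emph{regular} if it is not the first or the last one and
\[
\theta=\theta_U:=\int_UF\,dx\le\gamma^2|U|.
\]
Fix a regular $U$, with center $x_0$. For each density $f$ and each measurable $S\subset U$,
\begin{equation}\label{dens}
\int_Sf\le2|S|+2\theta,\qquad |S|\le2\int_Sf+4\theta,\qquad \int_U|f-1|\le\gamma|U|.
\end{equation}
The first two inequalities follow by separating the sets $\{f>2\}$ and $\{f<1/2\}$, and the third by the Cauchy-Schwarz inequality.

For $E\subset U$ and a positive integer $m$, let
\[
E(m)=\{x\in E:\operatorname{dist}(x,m^{-1}\Z)\le\gamma h\}.
\]
Thus $E(b)\subset E(m)$ if $b\mid m$. We say that $m$ is \emph{anchored} in $E$ if $E(m)$ contains two points at distance at least $|U|/4$. Two integers in $K_\nu$ are \emph{linked} if they have a common divisor anchored in $E$.

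\begin{lemma}\label{chain}
Let $E\subset U$ be measurable and let $\mu=|U\setminus E|+\theta$.
\begin{itemize}
\item[(i)] Each of the random integers fails to be anchored in $E$ with probability at most $4\mu/|U|$.
\item[(ii)] There are integers $m_\nu^*\in K_\nu$ and a set $E'\subset E$ with $|U\setminus E'|\le C\mu$ such that the following holds. For every $x\in E'$ and every $\nu$, we have $x\in E(m)$ for some $m\in K_\nu$ which is joined to $m_\nu^*$ by a chain of $n$ links in $K_\nu$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Every possible value $b$ satisfies $b|U|\ge20$. At least $b|U|-2$ of the intervals $[i/b-\gamma h,i/b+\gamma h]$ lie in $U$. If $b$ is not anchored, at most $b|U|/4+2$ of them meet $E$, so at least $b|U|/2$ lie in $U\setminus E$. Hence
\[
\tfrac12|U|\,\mathbb P(\text{not anchored})\le\int_{U\setminus E}f\le2\mu .
\]

(ii) Take two independent tuples $(p_k)$ and $(p_k')$ as in (b), and consider the integers
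\[
p_1'\cdots p_k'\,p_{k+1}\cdots p_n\in K_\nu,\qquad 0\le k\le n.
\]
Two consecutive ones have a common divisor distributed as $b_\nu$. By (i), they form a chain of links except with probability at most $4n\mu/|U|$. Fix $(p_k')$ so that the conditional probability obeys the same bound, and put $m_\nu^*=p_1'\cdots p_n'$.

Let $S_\nu$ be the set of points of $E$ which lie in no $E(m)$ with $m$ joined to $m_\nu^*$ by $n$ links. If $f$ is the density of $m_\nu$, only the values which are not so joined contribute to $f$ on $S_\nu$. Therefore $\int_{S_\nu}f\le 2|U|\cdot4n\mu/|U|$, and $|S_\nu|\le C\mu$ by \eqref{dens}. Take $E'=E\setminus\bigcup_\nu S_\nu$.
\end{proof}

Divide $U$ into equal cells of length between $h/2$ and $h$. For $E\subset U$, let $E^\circ$ be the part of $E$ lying in those cells of which $E$ occupies at least half. Then $|U\setminus E^\circ|\le2|U\setminus E|$, and
\begin{equation}\label{thick}
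|E\cap[x-h,x+h]|\ge h/4\qquad\text{for }x\in E^\circ .
\end{equation}
Using Lemma \ref{chain}, define decreasing sets by
\[
E_0=U,\qquad E_{j+1}=(E_j^\circ)',\qquad 0\le j<d.
\]
Since $d$ is fixed,
\begin{equation}\label{small}
|U\setminus E_d^\circ|\le C\theta_U\le C\gamma^2|U|=o(1/N).
\end{equation}
Let $\Bad$ be the complement in $[0,1]$ of the union of the sets $E_d^\circ$ over all regular $U$. By Lemma \ref{second} and Markov's inequality,
\begin{equation}\label{bad}
|\Bad|\le CP^{31}/(hN^2).
\end{equation}

\subsection{The displacement function}

For $t\in\D$ and complex $c=O(1)$, consider the equations
\[
y''=Vy,\quad V=q-\pi^2t^2,\qquad\qquad z''=\tilde Vz,\quad \tilde V=V+r-c.
\]
Given a base point $\xi$, let $y_1,y_2$ and $z_1,z_2$ be their solutions having at $\xi$ the Cauchy data of $\cos\pi t(x-\xi)$ and $\sin\pi t(x-\xi)$. They are holomorphic in $(t,c)$. As long as $|\operatorname{Im}t|\,|x-\xi|=O(1)$, they differ from these trigonometric functions by $O(1/N)$, and their derivatives differ by $O(1)$. These standard estimates follow from the Volterra equation and use only the $L^1$ norm of the potential; see \cite{FY,PT}.

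A linear map $G$ from the solutions of the first equation to those of the second can be written uniquely as
\[
Gy=Ay+By',\qquad (Gy)'=A_1y+B_1y',
\]
with functions $A,B,A_1,B_1$ independent of $y$. Differentiation gives
\[
A'=A_1-VB,\qquad B'=B_1-A,\qquad A_1'=\tilde VA-VB_1,\qquad B_1'=\tilde VB-A_1,
\]
and hence
\begin{equation}\label{ode}
B''=(V+\tilde V)B-2A_1,\qquad A_1'=(r-c)A-VB'.
\end{equation}
Moreover, $\pi tB=y_1Gy_2-y_2Gy_1$. Expanding $Gy_1$ and $Gy_2$ in the basis $z_1,z_2$, we obtain
\begin{equation}\label{expand}
B=a_0\phi_0+a_1\phi_1+a_2\phi_2+a_3\phi_3 .
\end{equation}
Here $a_0$ is half the trace of the matrix of $G$, the numbers $\pi ta_1,\pi ta_2,\pi ta_3$ are fixed linear coordinates of its traceless part, and
\[
\phi_0=\frac{y_1z_2-y_2z_1}{\pi t},\quad \phi_1=y_1z_1+y_2z_2,\quad \phi_2=y_1z_1-y_2z_2,\quad \phi_3=y_1z_2+y_2z_1.
\]
In the range $|\operatorname{Im}t|\,|x-\xi|=O(1)$ we have
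\begin{gather}
(\phi_1,\phi_2,\phi_3)=\bigl(1,\cos2\pi t(x-\xi),\sin2\pi t(x-\xi)\bigr)+O(1/N),\label{phi}\\
\phi_0(x)=-\frac1{\pi^2t^2}\int_\xi^x(r(v)-c)\bigl(\sin^2\pi t(x-v)+O(1/N)\bigr)\,dv.\label{phi0}
\end{gather}
To see \eqref{phi0}, let $y$ be the solution with $y(x)=0$ and $y'(x)=1$, and let $z$ have the same Cauchy data as $y$ at $\xi$. Then $\phi_0(x)=z(x)$, and we apply variation of constants to $(z-y)''=\tilde V(z-y)+(r-c)y$.

By \eqref{small} we can choose points
\[
\xi_k\in E_d^\circ,\qquad \xi_k=x_0+\frac k{3N}+o(1/N),\qquad k=0,1,2,3.
\]
We shall use the following interpolation property.
\begin{itemize}
\item[(I)] For $t\in\D$, the coefficients of a linear combination of $1$, $\ex(\pm t(x-x_0))$ and $N(x-x_0)$ are bounded by a constant times its largest modulus at $\xi_0,\dots,\xi_3$. The same holds for $\phi_1,\phi_2,\phi_3$ with base point $\xi$, at any three points $\xi+k/(3N)+o(1/N)$, $k=0,1,2$.
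\end{itemize}
Indeed, both interpolation matrices tend to invertible matrices as $N\to\infty$.

\begin{lemma}\label{gauge}
One can choose $c=c(t)$ and $G=G(t)$, holomorphic in $t\in\D$, so that $|c(t)|\le2\|r\|_\infty$ and
\begin{equation}\label{norm}
B(\xi_k,t)=0,\qquad k=0,1,2,3.
\end{equation}
We have $B(x,t)=O(\Lambda)$ whenever $|\operatorname{Im}t|\,|x-x_0|=O(1)$. For real $t$ we have $A=1+O(1/N)$, and the matrix of $G$ at any base point is $I+O(1/N)$.
\end{lemma}

\begin{proof}
Take the base point $x_0$, set $a_0=1$, and let $|c|\le2\|r\|_\infty$. By (I) and \eqref{phi0}, the conditions \eqref{norm} for $k=0,1,2$ determine $a_1,a_2,a_3$. These are holomorphic in $(t,c)$ and are $O(\|r\|_\infty N^{-3})$. For $k=1,2,3$ we have $\phi_k(\xi_3)-\phi_k(\xi_0)=o(1)$. Hence, uniformly in $(t,c)$,
\[
2\pi^2N^3B(\xi_3)=2\pi^2N^3\bigl(B(\xi_3)-B(\xi_0)\bigr)=c-\bar r+o(\|r\|_\infty),
\]
where $\bar r$ is the mean of $r$ on $[x_0,x_0+1/N]$ with the weight $\sin^2\pi N(x-x_0)$. By Rouch\'e's theorem there is exactly one zero $c(t)$ in $|c|<2\|r\|_\infty$. It is simple, and so it is holomorphic in $t$. The matrix of $G$ at $x_0$ is $I+O(N^{-2})$. The remaining assertions follow from \eqref{expand}--\eqref{phi0} and the estimates for $y_k$ and $z_k$.
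\end{proof}

From now on $B(x,t)$ denotes this function. It controls the difference of the potentials at the scale $h$.

\begin{lemma}\label{local}
Let $t\in\D$ be real and let $J\subset[0,1]$ be an interval of length $2h$. If $|B(\cdot,t)|\le X$ on a subset of $J$ of measure at least $h/4$, then
\[
|B|+h|B'|+h^3|r-c(t)|\le C(X+\omega)\qquad\text{on }J.
\]
\end{lemma}

\begin{proof}
Write $\|g\|=\sup_J(|g|+h|g'|)$ and $\rho=r-c(t)$. Let $\rho_0$ be a Taylor polynomial of $\rho$, of degree less than $s$, with $|\rho-\rho_0|\le C\Lambda h^s$ on $J$. Let $Q$ be the polynomial with $Q'''=-2\rho_0$ and $(Q,Q',Q'')=(B,B',-2A_1)$ at the left end of $J$. We have
\[
h\int_J(|V|+|\tilde V|)\le C(h+h^2N^2)=o(1).
\]
Integrating \eqref{ode} and using $A=1+O(1/N)$, we therefore get
\[
\|B-Q\|\le C\Lambda h^{s+3}+o(1)\bigl(\|B\|+h^3\sup_J|\rho|\bigr).
\]
Since $Q$ has bounded degree, the inequalities of Markov and Remez give
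\[
h^3\sup_J|\rho|\le C\|Q\|+C\Lambda h^{s+3},\qquad \|Q\|\le C(X+\|B-Q\|).
\]
Combining the three inequalities and absorbing the $o(1)$ term proves the lemma.
\end{proof}

\subsection{The nodal constraints}

Fix $0\le j\le d$, and write
\begin{equation}\label{X}
E=E_j^\circ,\qquad X=X_j=\sup_{x\in E_j,\ t\in K}|B(x,t)|,\qquad \Theta=\gamma X+\omega .
\end{equation}
We first observe that
\begin{equation}\label{lip}
|\partial_tB(x,t)|\le CP^2N^{-1}(X+\omega)\qquad\text{for }x\in E_j,\ \operatorname{dist}(t,K)\le1.
\end{equation}
Indeed, $B(x,\cdot)=O(\Lambda)$ on the disc of radius $N/P$ about any point of $K$. On the concentric disc of radius $N/P^2$, it is therefore within $O(\Lambda P^{-d})=O(\omega)$ of a polynomial of degree at most $d$. One radius of the smaller disc lies in $K$. The polynomial is $O(X+\omega)$ on this radius, and hence on the whole smaller disc. Cauchy's estimate gives \eqref{lip}.

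The next lemma is the only place where the nodal data enter. Put $c_m=\la_m(\tilde q)-\la_m(q)$ and $\hat m=\sqrt{\la_m(q)}/\pi$.

\begin{lemma}\label{nodes}
For each integer $m\in K$ there is an affine function $D_m$, with $|D_m|\le CP(X+\omega)$ on $U$, such that
\begin{equation}\label{affine}
B(x,m)=D_m(x)+O(\Theta)\qquad\text{for }x\in E(m).
\end{equation}
If $m$ is anchored in $E$, then $|c(\hat m)-c_m|\le CN^3(X+\omega)$.
\end{lemma}

\begin{proof}
The standard asymptotics give $\hat m=m+O(1/N)$ and $T_i:=T_{i,m}(q)=i/m+O(N^{-2})$. The $m$-th eigenfunctions $u$ of $q$ and $v$ of $\tilde q$ can be normalized to equal $\sin\pi mx+O(1/N)$, with derivatives $\pi m\cos\pi mx+O(1)$. By Lemma \ref{gauge}, the function $z=G(\hat m)u$ has the same asymptotics. The normalized Wronskian $w=(zv'-z'v)/(\pi m)^2$ satisfies $w'=(c(\hat m)-c_m)zv/(\pi m)^2$. Thus
\begin{equation}\label{step}
w(T_{i+1})-w(T_i)=g\,(1+O(1/N)),\qquad g=\frac{c(\hat m)-c_m}{2\pi^2m^3}.
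\end{equation}
At $T_i$ we have $z=Bu'$, and $v=O(N\delta)$ by \eqref{hyp}. Therefore
\[
w(T_i)=B(T_i,\hat m)(1+O(1/N))+O(\delta).
\]

Suppose that $x\in E$ and $|x-i/m|\le\gamma h$, so that $|x-T_i|\le C\gamma h$. By \eqref{lip}, \eqref{thick} and Lemma \ref{local}, we have $|B'(\cdot,\hat m)|\le C(X+\omega)/h$ on $[x-h,x+h]$. Using \eqref{lip} once more, we obtain
\begin{equation}\label{wB}
w(T_i)=B(x,m)+O(\Theta).
\end{equation}
If such points $x$ exist for at most one index $i$, a constant $D_m$ suffices. Otherwise, and in particular if $m$ is anchored, \eqref{step} and \eqref{wB} give $|g|\le C(X+\omega)$. This proves the last assertion. Only $O(P)$ consecutive indices $i$ are involved. So by \eqref{step}, $w(T_i)=D_m(i/m)+O(P|g|/N)$ for an affine function $D_m$ of slope $mg$. Both $P|g|/N$ and $m|g|\gamma h$ are $O(\Theta)$, and the lemma follows from \eqref{wB}.
\end{proof}

\section{The reconstruction of potentials below the wavelength}

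To use a link between $m$ and $m'$, we must compare $B(x,m)$ with $B(x,m')$. Estimate \eqref{lip} is too weak for this. We first show that the nodal constraints force a much slower dependence on $t$, and then use the links.

\subsection{The dependence on the frequency}

We keep the notation \eqref{X}. Let $\Pol$ be the space of complex polynomials in $t$ of degree at most $d$. We write $\varphi\in\Pol+O(\Theta)$ if $\varphi$ is within $O(\Theta)$ of an element of $\Pol$, uniformly on $K$. By Taylor expansion at $N$,
\begin{equation}\label{taylor}
\varphi\text{ holomorphic and }O(\Lambda)\text{ on }\D\quad\Longrightarrow\quad\varphi\in\Pol+O(\omega).
\end{equation}
Let $\sigma=N^{-1+\eta}$, and let $U^-$ consist of the points of $U$ at distance at least $\sigma$ from its ends.

\begin{lemma}\label{functional}
Let $\xi\in U^-$. Let $L_t$ be complex measures on $E\cap[\xi-2\sigma,\xi+2\sigma]$ which are holomorphic in $t\in\D$ and have total variation $O(1)$. Suppose that $L_t[\ex(lt(\cdot-\xi))]=O(\gamma)$ for $t\in K$ and $l=0,\pm1$. Then $L_t[B(\cdot,t)]\in\Pol+O(\Theta)$.
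\end{lemma}

\begin{proof}
Use the base point $\xi$ and $c=c(t)$. By \eqref{small}, we can choose three points of $E$ as in (I). Let $\Pi=\phi_0+\sum_{k=1}^3a_k^*\phi_k$ vanish at these points. For $|x-\xi|\le2\sigma$, the function $\Pi(x,\cdot)$ is holomorphic and $O(\Lambda)$ on $\D$.

For $t\in K$, formula \eqref{expand} and Lemma \ref{gauge} give $B=a_0\Pi+\sum_{k=1}^3a_k'\phi_k$ with $a_0=1+O(1/N)$. Evaluating at the three points, we find $a_k'=O(X)$. It follows that $\Pi=O(X)$ on $E$. By \eqref{phi}, on $E$ we have
\[
B(x,t)=\Pi(x,t)+\sum_{|l|\le1}\alpha_l(t)\,\ex(lt(x-\xi))+O(X/N),\qquad \alpha_l=O(X).
\]
So $L_t[B]=L_t[\Pi]+O(\gamma X)$, and \eqref{taylor} applies to $L_t[\Pi]$.
\end{proof}

Fix a smooth even function $\psi_0\ge0$ of integral one, supported in $[-1/2,1/2]$, and put $\psi(x)=\sigma^{-1}\psi_0(x/\sigma)$. For $\xi\in U^-$ and $l=0,\pm1$, define the local Fourier coefficients
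\[
\beta_l(\xi,t)=\int_E\psi(x-\xi)B(x,t)\,\ex(-lt(x-x_0))\,dx .
\]
The Fourier transform of $\psi_0$ decays rapidly and $N\sigma=N^\eta$. Together with \eqref{small}, this gives
\begin{equation}\label{orth}
\int_E\psi(x-\xi)\,\ex(lt(x-\xi))\,dx=\mathbf 1\{l=0\}+O(\gamma),\qquad t\in K,\ |l|\le2.
\end{equation}

\begin{lemma}\label{slow}
Uniformly for $x\in E$,
\[
B(x,t)-\sum_{l=\pm1}\beta_l(x_0,t)\,\ex(lt(x-x_0))\in\Pol+O(P^3\Theta).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: $\beta_l$ is almost affine in $\xi$.} Given $t\in K$, let $m$ be uniform in a block nearest to $t$, so that $|m-t|\le C\gamma N$. Let $f$ be its density. By \eqref{dens}, inserting the factor $f$ into the integral defining $\beta_l$ changes it by $O(P\gamma X)$. The new integral is
\[
\mathbb E\,\frac1{2\gamma hm}\int_{E(m)}\psi(x-\xi)B(x,t)\,\ex(-lt(x-x_0))\,dx .
\]
On $E(m)$ we have $\ex(-lt(x-x_0))=\ex(lmx_0)+O(P\gamma)$. By \eqref{lip} and \eqref{affine}, we also have $B(x,t)=D_m(x)+O(P^2\Theta)$ there. We make these two replacements in turn, and then enlarge $E(m)$ to $U(m)$. By \eqref{dens} and \eqref{small}, the enlargement costs at most
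\[
C\sigma^{-1}P(X+\omega)\int_{U\setminus E}f=O(\Theta).
\]
Since $\psi$ is even and $m\sigma\asymp N^\eta$, Poisson summation gives
\[
\frac1m\sum_{i\in\Z}\psi(i/m+v-\xi)\,D_m(i/m+v)=D_m(\xi)+O(\Theta)
\]
for every real $v$. Averaging over $|v|\le\gamma h$, we arrive at
\[
\beta_l(\xi,t)=\mathbb E\bigl[\ex(lmx_0)D_m(\xi)\bigr]+O(P^2\Theta).
\]
The main term is affine in $\xi$. So there are numbers $\kappa_l(t)$ with
\begin{equation}\label{beta}
\beta_l(\xi,t)=\beta_l(x_0,t)+\kappa_l(t)(\xi-x_0)+O(P^2\Theta),\qquad \xi\in U^-,\ t\in K.
\end{equation}

\emph{Step 2: the slopes.} Let $\xi=x_0$ or $\xi=x_0+1/H$. By \eqref{orth}, Lemma \ref{functional} applies to
\[
L_t[\varphi]=\int_E\bigl(\psi(x-\xi-\sigma)-\psi(x-\xi)\bigr)\varphi(x)\,\ex(-lt(x-\xi))\,dx.
\]
In view of \eqref{beta}, it shows that both $\sigma\kappa_l(t)$ and $\sigma\kappa_l(t)\ex(lt/H)$ belong to $\Pol+O(P^2\Theta)$. Put $t=N-Hv$. For $l=\pm1$, the functions $v^k$ and $v^k\ex(-lv)$, $0\le k\le d$, are linearly independent on $[0,1]$. Hence $\sigma\kappa_{\pm1}=O(P^2\Theta)$. Also, $\beta_0(x_0,\cdot)\in\Pol+O(\omega)$ by \eqref{taylor}. Since $|U|\le CP\sigma$, formula \eqref{beta} now gives
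\begin{equation}\label{beta2}
\beta_{\pm1}(\xi,t)=\beta_{\pm1}(x_0,t)+O(P^3\Theta),\qquad \beta_0(\xi,\cdot)\in\Pol+O(P^3\Theta)
\end{equation}
for all $\xi\in U^-$.

\emph{Step 3.} Given $x\in E$, choose $\xi\in U^-$ with $|x-\xi|\le\sigma$. By \eqref{orth}, Lemma \ref{functional} applies to
\[
L_t[\varphi]=\varphi(x)-\sum_{|l|\le1}\int_E\psi(v-\xi)\varphi(v)\,\ex(lt(x-v))\,dv.
\]
Thus $B(x,t)-\sum_{|l|\le1}\beta_l(\xi,t)\ex(lt(x-x_0))\in\Pol+O(\Theta)$. The lemma follows from \eqref{beta2}.
\end{proof}

\subsection{The stability estimate}

We now show that $B$ becomes smaller by a power of $N$ on passing from $E_j$ to $E_{j+1}$. Its size is measured modulo linear functions:
\[
Y_j=\sup_{t\in K}\ \min_{a\in\mathbb C}\ \sup_{x\in E_j}|B(x,t)-a(x-x_0)|.
\]
Let $a(t)$ attain the minimum. Since $\xi_3\in E_j$ and $B(\xi_3,t)=0$,
\begin{equation}\label{XY}
|a(t)|\le2NY_j,\qquad X_j\le CPY_j.
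\end{equation}

\begin{lemma}\label{gain}
For $0\le j<d$ we have $Y_{j+1}\le C(N^{-\eta}Y_j+P^3\omega)$.
\end{lemma}

\begin{proof}
Put $\Theta'=N^{-\eta}Y_j+P^3\omega$. By \eqref{XY} and $P^4\gamma\le N^{-\eta}$, we have $P^3\Theta\le C\Theta'$. As in \eqref{orth},
\[
\int_E\psi(x-x_0)(x-x_0)\,\ex(\pm t(x-x_0))\,dx=O(\sigma\gamma)=O(1/N).
\]
So \eqref{XY} gives $\beta_{\pm1}(x_0,t)=O(Y_j)$ for $t\in K$. Let $a^*\in\Pol$ interpolate $a$ at $t_0,\dots,t_d$, and set
\[
B^*(x,t)=B(x,t)-a^*(t)(x-x_0)-\sum_{l=\pm1}\beta_l(x_0,t)\,\ex(lt(x-x_0)).
\]
For $x\in E$ we have $B^*(x,\cdot)\in\Pol+O(\Theta')$ by Lemma \ref{slow}, and $B^*(x,t_\nu)=O(Y_j)$ for all $\nu$. By Lagrange interpolation, the approximating polynomial has derivative $O((Y_j+\Theta')/H)$ on $K$. Since $|K_\nu|=nN^{-\eta}H$,
\[
B^*(x,t_\nu)=B^*(x,m)+O(\Theta'),\qquad x\in E,\ m\in K_\nu .
\]
On $E(m)$, the functions $\ex(\pm m(x-x_0))$ are constant up to $O(\gamma)$. So by \eqref{affine}, for each integer $m\in K_\nu$ there is an affine function $D_m^*$ with
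\begin{equation}\label{key}
B^*(x,t_\nu)=D_m^*(x)+O(\Theta')\qquad\text{for }x\in E(m).
\end{equation}

The left side of \eqref{key} does not depend on $m$. If $m$ and $m'$ are linked, then $E(m)\cap E(m')$ contains two points at distance at least $|U|/4$. The affine function $D_m^*-D_{m'}^*$ is $O(\Theta')$ at these points, and hence on all of $U$. Following the chains of Lemma \ref{chain}(ii), we obtain
\[
B^*(x,t_\nu)=D^*_{m_\nu^*}(x)+O(\Theta')\qquad\text{for all }x\in E_{j+1},\ 0\le\nu\le d.
\]
By Lagrange interpolation in $t$, for every $t\in K$ the function $B^*(\cdot,t)$ is within $O(\Theta')$ of an affine function on $E_{j+1}$. Thus on $E_{j+1}$ the function $B(\cdot,t)$ is within $O(\Theta')$ of a linear combination of $1$, $\ex(\pm t(x-x_0))$ and $N(x-x_0)$. By \eqref{norm} and (I), all four coefficients are $O(\Theta')$. Subtracting the last term gives $Y_{j+1}\le C\Theta'$.
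\end{proof}

\begin{theorem}\label{main}
Let $s,\e,M>0$. There are constants $C$ and $N_0$ with the following property. For $N\ge N_0$ and $N^{-2}\le h\le N^{-1}$ there is a set $\Bad_N(h)\subset[0,1]$, depending only on $N,h,s,\e$, such that
\[
|\Bad_N(h)|\le\frac{CN^\e}{hN^2},
\]
and every pair $q,\tilde q$ satisfying \eqref{hyp} obeys
\[
|\tilde q(x)-q(x)-c|\le CN^\e\bigl(\|\tilde q-q\|_{C^s}h^s+\delta h^{-3}\bigr)\qquad\text{for all }x\notin\Bad_N(h).
\]
Here $c$ is a real number independent of $x$ and $h$.
\end{theorem}

\begin{proof}
Take $n\ge\max\{40,32/\e\}$, and let $c$ be a median of the numbers $c_m$, $m\in K\cap\Z$. Suppose first that $h$ satisfies \eqref{h}, and let $U$ be regular. We have $Y_0\le C\Lambda$. Applying Lemma \ref{gain} $d$ times and then using \eqref{XY}, we get
\[
Y_d\le C(\Lambda N^{-\eta d}+P^3\omega)\le CP^3\omega,\qquad X_d\le CP^4\omega .
\]
Let $x\in E_d^\circ$, and let $m\in K$ be anchored in $E_d^\circ$. By \eqref{thick}, \eqref{lip} and Lemmas \ref{local} and \ref{nodes}, with $j=d$,
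\[
|r(x)-c_m|\le|r(x)-c(\hat m)|+|c(\hat m)-c_m|\le CP^4\omega h^{-3}.
\]
By Lemma \ref{chain}(i) and \eqref{small}, more than half of the integers in $K$ are anchored. So the same bound holds for the median. We have proved
\[
|r(x)-c|\le CP^4(\Lambda h^s+\delta h^{-3})\qquad\text{for }x\notin\Bad,
\]
where $\Bad$ satisfies \eqref{bad}.

Now let $N^{-2}\le h\le N^{-1}$. If $h<P^6N^{-2}$, take $\Bad_N(h)=[0,1]$. Otherwise apply the preceding result with $h/P$ in place of $h$. Since $P^{32}\le N^\e$, the theorem follows.
\end{proof}

\begin{remark}
The estimate is local. To control the oscillation of $\tilde q-q$ on $U\setminus\Bad$, the proof uses only the nodes in the immediate vicinity of $U$, an interval of length $O(N^{-1+\e})$. It uses no eigenvalue data, and the background potential $q$ need only be integrable.
\end{remark}

\subsection{The uniqueness of the potential}

The first $N$ eigenfunctions have fewer than $N^2/2$ nodes. By invariance of domain, these cannot determine all potentials in a ball of a space of dimension $N^2/2$ or more. The next theorem shows that this exponent is the true one.

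\begin{theorem}\label{unique}
Let $0<\e<1$ and $M>0$. For all large $N$ there is a linear space $\mathcal V_N$ of continuous piecewise linear functions, with $\dim\mathcal V_N\ge N^{2-\e}$, which has the following property. If $\|q\|_{L^1}\le M$, $\tilde q-q\in\mathcal V_N$ and $\|\tilde q-q\|_\infty\le M$, then
\[
\|\tilde q-q\|_\infty\le CN^6\max_{1\le i<m\le N}|T_{i,m}(\tilde q)-T_{i,m}(q)|.
\]
In particular, $\tilde q=q$ if the first $N$ eigenfunctions have the same nodes.
\end{theorem}

\begin{proof}
Apply Theorem \ref{main} with $s=1$, with $\e/4$ in place of $\e$, and with $h=N^{-2+\e/2}$. The exceptional set has measure $O(N^{-\e/4})$. Divide $[0,1]$ into $D=2\lceil N^{2-\e}\rceil$ equal intervals. In at least half of them, the exceptional set occupies less than a tenth. Let $\mathcal V_N$ be spanned by the tent functions supported on these intervals.

For $r\in\mathcal V_N$ we have $\|r\|_{C^1}\le3D\|r\|_\infty$. An interval on which $|r|$ attains its maximum contains two non-exceptional points at which the values of $r$ differ by at least $\|r\|_\infty/2$. If $\delta$ is the largest difference of the nodes, then
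\[
\|r\|_\infty\le CN^{\e/4}\bigl(hD\|r\|_\infty+\delta h^{-3}\bigr)\le CN^{-\e/4}\|r\|_\infty+CN^6\delta .
\]
For large $N$ the first term can be absorbed.
\end{proof}

\subsection{The optimal rate of reconstruction}

For $1\le p\le\infty$ put
\[
R_p(N,\delta)=N^{-2s}+N^{-s-1/p}+\delta^{s/(s+3)}.
\]

\begin{theorem}\label{rate}
Let $s,\e,M>0$, $1\le p\le\infty$ and $0\le\delta\le N^{-s-3}$. Suppose that $\|q\|_{L^1}\le M$ and $\|q-q_0\|_{C^s}\le M$, and that the measured nodes are within $\delta$ of those of $q$. Then problem $(INP_N)$ has a solution, and every solution $\hat q$ satisfies
\[
\min_{c\in\mathbb R}\|\hat q-q-c\|_{L^p}\le C(s,\e,M,p)\,N^\e R_p(N,\delta).
\]
If $\delta=0$ and $\hat q_N$ solves $(INP_N)$ for each $N$, then there are constants $c^{(N)}$ such that $\hat q_N(x)-q(x)-c^{(N)}=O(N^{-2s+\e})$ for almost every $x$.
\end{theorem}

\begin{proof}
The potential $q$ is admissible. A minimizer exists by the Arzel\`a-Ascoli theorem, the continuity of the nodes and the lower semicontinuity of the norm. The difference $r=\hat q-q$ satisfies $\|r\|_{C^s}\le2M$, and the nodes of $\hat q$ and $q$ differ by at most $2\delta$. We may assume that $N$ is large.

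Let $h_*=\max\{N^{-2},\delta^{1/(s+3)}\}$, and let $h_k=2^{-k}/N$ for those $k\ge0$ with $h_k\ge h_*$. By Theorem \ref{main}, $|r-c|\le CN^\e h_k^s$ outside $\Bad_N(h_k)$. The set $\Bad_N(h_0)$ occupies at most half of any interval of length $C'N^{\e-1}$, for a suitable constant $C'$. Taylor's formula and Remez's inequality on such intervals give
\[
\|r-c\|_\infty\le CN^{-s+(s+1)\e}.
\]
This settles $p=\infty$. Every point lies outside the last set $\Bad_N(h_k)$, or in some $\Bad_N(h_{k+1})\setminus\Bad_N(h_k)$, or in $\Bad_N(h_0)$. Hence for $p<\infty$,
\[
\|r-c\|_{L^p}^p\le CN^{(s+2)\e p}\Bigl(h_*^{sp}+\sum_k\frac{h_k^{sp}}{h_kN^2}\Bigr).
\]
The sum has $O(\log N)$ terms, each at most $N^{-2sp}+N^{-sp-1}$. As $\e$ is arbitrary, the first assertion follows.

For the second assertion, apply Theorem \ref{main} with the largest power of two $N'\le N$ and with $h=(N')^{-2+2\e}$, where $\e<1/2$. The measures of the exceptional sets are summable over $N'$. The Borel-Cantelli lemma completes the proof, again after renaming $\e$.
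\end{proof}

To compare $(INP_N)$ with all other methods, define
\[
\mathcal E_p(N,\delta)=\sup\ \min_{c\in\mathbb R}\|\tilde q-q-c\|_{L^p}.
\]
The supremum is over all $q,\tilde q$ of $C^s$ norm at most $M$ whose nodes $T_{i,m}$, $m\le N$, differ by at most $\delta$. Two such potentials can produce the same measurements. So every method has worst-case error at least $\mathcal E_p/2$ modulo constants.

\begin{theorem}\label{sharp}
Fix $s,M>0$, $1\le p\le\infty$ and $A\ge s+3$. As $N\to\infty$,
\[
\mathcal E_p(N,\delta)=N^{o(1)}\bigl(N^{-2s}+N^{-s-1/p}+\delta^{s/(s+3)}\bigr)
\]
uniformly for $N^{-A}\le\delta\le N^{-s-3}$. If $sp\le1$, the formula holds for $0\le\delta\le N^{-s-3}$.
\end{theorem}

\begin{proof}
The upper bound was obtained in the proof of Theorem \ref{rate}. We give one example for each of the three terms. Fix $\chi\in C_c^\infty(0,1)$ with $\chi=0$ on $[0,1/4]$ and $\chi=1$ on $[1/3,2/3]$. In each example, the constant $c_0>0$ is independent of $N$ and small enough that the $C^s$ norms are at most $M$.

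\emph{The term $N^{-2s}$, for every $\delta\ge0$.} Let $D=N^2$ and $k=N(N-1)/2$, and put
\[
q_a(x)=c_0D^{-s}\sum_{j=0}^{D-1}a_j\chi(Dx-j),\qquad a\in[-1,1]^D.
\]
The $k$-skeleton of the cube is $(k-1)$-connected, so there is an odd continuous map from the sphere $S^k$ into it. The map $a\mapsto(T_{i,m}(q_a)-T_{i,m}(q_{-a}))\in\mathbb R^k$ is odd and continuous. By the Borsuk-Ulam theorem it vanishes at a point $a$ of the skeleton. At least $D/2$ coordinates of this point are $\pm1$. So for every constant $c$, we have $|q_a-q_{-a}-c|\ge c_0N^{-2s}$ on a set of measure at least $1/8$.

\emph{The term $N^{-s-1/p}$, for $\delta\ge N^{-A}$.} Fix $\e>0$ and an integer $k>A/\e$. Let $g=N^{-1-\e}$ and
\[
q_a(x)=c_0g^s\sum_{j=0}^{2k}a_j\chi\bigl((2k+1)x/g-j\bigr),\qquad a\in S^{2k}.
\]
These potentials are supported in $[0,g]$. Let $y_a(x,\la)$ solve the equation in \eqref{sl} for $q_a$, with $y_a(0)=0$ and $y_a'(0)=1$. The entire functions $g^{-1}y_a(g,\la)$ and $y_a'(g,\la)$ are $O(1)$ for $|\la|\le g^{-2}$. By the Borsuk-Ulam theorem, there is an $a$ for which the first $k$ Taylor coefficients of both functions at $\la=0$ agree with those for $-a$. For $|\la|\le16N^2$, the functions for $a$ and $-a$ then differ by $O(N^{-2k\e})$.

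For $1\le\kappa\le4N$, the solution $y_a(\cdot,\kappa^2)$ has no zero in $(0,g]$. On $[g,1]$ it is a multiple of $\sin(\kappa(x-g)+\varphi_a(\kappa))$, where
\[
\varphi_a(\kappa)=\arctan\frac{\kappa\,y_a(g,\kappa^2)}{y_a'(g,\kappa^2)},\qquad \varphi_a'=O(g),\qquad \varphi_a-\varphi_{-a}=O(N^{-2k\e}).
\]
For $m\le N$, the number $\kappa=\sqrt{\la_m(q_a)}$ solves $\kappa(1-g)+\varphi_a(\kappa)=\pi m$, and $T_{i,m}(q_a)=g+(\pi i-\varphi_a(\kappa))/\kappa$. Hence the nodes of $q_a$ and $q_{-a}$ differ by $O(N^{-2k\e})$, which is at most $\delta$ for large $N$. On the other hand, $\min_c\|2q_a-c\|_{L^p}\ge C^{-1}g^{s+1/p}$, and $\e$ is arbitrary.

\emph{The term $\delta^{s/(s+3)}$.} Let $k\ge2N$ be an integer and let $q=2c_0k^{-s}\cos2\pi kx$. For $m\le N$ we seek a solution of the equation in \eqref{sl} of the form
\[
z(x)=\ex(mx/2)\sum_{j\in\Z}w_j\,\ex(jkx),\qquad w_0=1.
\]
This leads to
\[
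\bigl(\pi^2(m+2jk)^2-\la\bigr)w_j=-c_0k^{-s}(w_{j-1}+w_{j+1}).
\]
The equation for $j=0$ defines $\la$. For $j\ne0$ the coefficient on the left is at least $j^2k^2$. The contraction principle in $\ell^1$ gives a solution with real $w_j$ and $\sum_{j\ne0}|w_j|=O(k^{-s-2})$.

Let $\vartheta=\arg z$, with $\vartheta(0)=0$. Then $\vartheta-\pi mx$ has period $1/k$, and the Wronskian $\vartheta'|z|^2$ is constant. It follows that $\vartheta'=\pi m(1+O(k^{-s-2}))$ and $\vartheta=\pi m(x+O(k^{-s-3}))$. So $\operatorname{Im}z$ is the $m$-th Dirichlet eigenfunction, and its nodes are within $O(k^{-s-3})$ of those of the zero potential. Taking $k=\lceil C\delta^{-1/(s+3)}\rceil$ with $C$ large gives the required bound.

Finally, if $sp\le1$ then $N^{-s-1/p}\le N^{-2s}$, and the second example is not needed.
\end{proof}

\begin{remark}
The first example applies to any $O(N)$ continuous measurements, with $D=O(N)$, and then gives the lower bound $C^{-1}N^{-s}$. This covers the nodes of any bounded number of the first $N$ eigenfunctions, and also the first $N$ eigenvalues and norming constants. The gain in Theorem \ref{main} therefore comes from combining the nodes of many eigenfunctions.
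\end{remark}

\section{Further discussion and open problems}

We have shown that the nodes of the first $N$ eigenfunctions determine the potential, at most points, down to the scale $\max\{N^{-2},\delta^{1/(s+3)}\}$, up to a factor $N^\e$. The finest scale requires very accurate measurements, and Theorem \ref{sharp} shows that this cannot be avoided. For a given measurement error, the gain is in the number of modes. The accuracy $\delta^{s/(s+3)}$ is reached at most points with $N\approx\delta^{-1/(2s+6)}$, which is the square root of the index needed by a method based on one eigenfunction.

Three questions remain open. First, for exact data and $sp>1$, our results place the optimal error between $N^{-2s}$ and $N^{-s-1/p+o(1)}$. The second example in Theorem \ref{sharp} shows that any improvement of the upper exponent must use the nodes to more than polynomial precision. Second, the factor $N^\e$ comes from the divisor bound and the choice of indices with small factors, and our constants grow rapidly as $\e\to0$. It is natural to ask whether a power of $\log N$ suffices. Third, problem $(INP_N)$ has nonlinear constraints, and we have not studied the cost of solving it. An efficient algorithm attaining the rates of Theorem \ref{rate} would be of practical interest.

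\end{document}
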